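\documentclass[pra,twocolumn,aps,a4paper]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Topological superfluid without a threshold Zeeman field in one-dimensional three-component Fermi gases with spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the zero-temperature mean-field theory of a one-dimensional three-component Fermi gas with Raman-induced spin-orbit coupling. Instead of prescribing the order parameters or assuming them to be uniform, we minimize the Bardeen-Cooper-Schrieffer (BCS) energy over all periodic states of arbitrary period. We prove that, when the two outer hyperfine states form the dominant pairing channel and the middle state is occupied, the ground state is a uniform topological superfluid at every sufficiently small Zeeman field $h>0$. This holds at weak and strong attraction alike, apart from at most two exceptional values of the coupling to the middle state. The critical field is thus exactly zero, in contrast to the two-component gas. The gap opens as $h^2$, with a coefficient that we obtain explicitly. For prescribed order parameters and arbitrary $h$, we also complete the known phase diagram by finding the integer winding number in closed form. The gap closing at nonzero momentum turns out to be a topological transition, and there is a phase with exactly two Majorana modes at each edge.
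\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional (1D) topological superfluid binds Majorana zero modes at its ends \cite{Kitaev}. The standard route to this phase combines s-wave pairing, spin-orbit (SO) coupling and a Zeeman field \cite{Lutchyn,Oreg}. All three are available in Raman-dressed Fermi gases \cite{Wang,Cheuk}, where pairing may be supplied by a reservoir \cite{Jiang,Nascimbene} or by the interaction itself \cite{LiuHu,Wei}. With two components, however, the field must exceed a threshold that is at least as large as the pairing gap.

Additional hyperfine states offer a way around this requirement. Chen, Hu and Gao \cite{CHG} obtained the Berry-phase diagram of a three-component gas. They found that a smaller field is often enough, and in part of the diagram no field is needed. Their order parameters are prescribed, so it remained open whether the gas produces such a state by itself. Yan, Wan and Wang \cite{Yan} solved the gap equations of a multicomponent lattice model numerically, and identified a chiral symmetry that protects multiple zero modes. Kurkcuoglu and S\'a de Melo \cite{Kurk} carried out a self-consistent calculation for three components in three dimensions. Both calculations assume uniform pairing. This is a real restriction in 1D, where modulated superfluids compete with the uniform one \cite{Chun,LiuHuFF}. Rigorous results on the uniformity of the BCS state exist for gases without SO coupling \cite{DGHL}. We know of none for the present system.

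In this paper we remove both the prescribed order parameters and the assumption of uniformity. We prove that the mean-field ground state of the three-component gas is topological at arbitrarily small nonzero field, for an explicit range of couplings. At zero field two components pair and the third is left as a Fermi sea, as is familiar from color superfluids \cite{Honerkamp}. The Raman lasers then induce p-wave pairing in this sea, much as a superconductor with SO coupling does in a half metal \cite{Duckheim,Chung}. The difficulty is to show that no other state has a lower energy. Ordinary perturbation theory does not decide this, because the zero-field state has both Fermi points and a soft phase mode.

We proceed in the following order. Section II introduces the model and relates the number of Majorana modes to a winding number. Section III gives the complete phase diagram at prescribed order parameters. Section IV contains the main result, on the self-consistent ground state, and its proof. Section V concludes.

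\section{Model Hamiltonian}

We use the model of Ref.~\cite{CHG}, with momenta and energies in units of the recoil values $\hbar k_r$ and $E_r$,
\begin{equation}
\hat H=\int\big[\Psi^\dagger\xi\Psi-g\,n_1n_{-1}-g'n_0(n_1+n_{-1})\big]dx .
\end{equation}
Here $\Psi=(\psi_1,\psi_0,\psi_{-1})^T$, $n_j=\psi_j^\dagger\psi_j$, and positive $g$, $g'$ mean attraction. With $p=-i\partial_x$, the single-particle part is
\begin{equation}
\xi(p)=p^2-\mu+4p\,\varsigma_z+\epsilon\,\varsigma_z^2+h\,\varsigma_x ,
\end{equation}
where $\varsigma_z=\mathrm{diag}(1,0,-1)$, and $\varsigma_x$ has unit entries between neighboring hyperfine states and zeros elsewhere. We keep a quadratic Zeeman shift $\delta$ in $\epsilon=4+\delta$; Ref.~\cite{CHG} takes $\delta=0$. The diagonal entries of $\xi$ are $\xi_j(k)=(k+2j)^2+\delta j^2-\mu$. We call $j=\pm1$ the outer states and $j=0$ the middle state.

The mean-field pairing term has the density
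\begin{equation}
\Delta\psi_1^\dagger\psi_{-1}^\dagger+\phi_+\psi_0^\dagger\psi_1^\dagger+\phi_-\psi_{-1}^\dagger\psi_0^\dagger+\mathrm{H.c.}
\end{equation}
In the notation of Ref.~\cite{CHG}, $\Delta=\Delta_{1,-1}$, $\phi_+=\Delta_{1,0}$ and $\phi_-=\Delta_{0,-1}$.

\subsection{The BdG equation and winding number}

Let $R$ exchange $j$ and $-j$, so that $R\xi(-k)R=\xi(k)$. In the Nambu basis $(\psi_1,\psi_0,\psi_{-1},\psi_{-1}^\dagger,\psi_0^\dagger,\psi_1^\dagger)$, the Bogoliubov-de Gennes (BdG) Hamiltonian is
\begin{equation}
H=\begin{pmatrix}\xi&M\\ M^\dagger&-\xi\end{pmatrix},\quad
M=\begin{pmatrix}\Delta&-\phi_+&0\\-\phi_-&0&\phi_+\\0&\phi_-&-\Delta\end{pmatrix}.
\label{BdG}
\end{equation}
Let $\tau_{x,y,z}$ be the Pauli matrices in Nambu space. The particle-hole conjugation $\mathcal C$ is $\tau_xR$ times complex conjugation, and $\mathcal CH\mathcal C=-H$.

Until Sec.~IV we take constants $\Delta>0$ and $\phi_+=\phi_-=\phi$, with $\phi$ real. Then $H=\xi\tau_z+M\tau_x$ anticommutes with $\tau_y$. This is the chiral symmetry noted in Refs.~\cite{Tewari,Yan}. In the eigenbasis of $\tau_y$ the Hamiltonian is off-diagonal, with blocks $Q$ and $Q^\dagger$, where
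\begin{equation}
Q(k)=\xi(k)+iM=\begin{pmatrix}z_+&w&0\\ w&\xi_0&w^*\\0&w^*&z_-\end{pmatrix},
\end{equation}
$z_\pm=\xi_{\pm1}\pm i\Delta$ and $w=h-i\phi$. The quasiparticle energies are the singular values of $Q$. The spectrum is therefore gapped if and only if the sextic polynomial
\begin{equation}
P(k)=\det Q=\xi_0z_+z_--w^2z_--w^{*2}z_+
\label{P}
\end{equation}
has no real root. The winding number \cite{Tewari} is then
\begin{equation}
\nu=\frac1{2\pi}\int_{-\infty}^{\infty}\partial_k\arg P(k)\,dk ,
\end{equation}
and $P$ has $3+\nu$ roots in the upper half plane.

\subsection{Majorana zero modes}

For $\nu\ne0$, a hard wall binds \emph{exactly} $|\nu|$ zero modes. Counting decaying solutions, as in Ref.~\cite{Lutchyn}, gives a lower bound. We show that there are no additional modes.

On $x>0$, let $V$ and $\tilde V$ be the spaces of decaying solutions of $Qf=0$ and $Q^\dagger\tilde f=0$. Their dimensions are $3+\nu$ and $3-\nu$. The zero modes are the elements that vanish at $x=0$. We take $\nu>0$, since the other case follows by exchanging $Q$ and $Q^\dagger$. Note that $w\neq0$: otherwise $P$ is a product of three quadratics, each with a real sum of roots, and $\nu=0$.

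Since $\dim\tilde V\le2$, a zero mode in $\tilde V$ has the form $(e^{ik_1x}-e^{ik_2x})b$, or $xe^{ik_1x}b$ when $k_2=k_1$. Subtracting the equations at $k_1$ and $k_2$, or using the derivative in $k$ for a double root, gives $(k_1+k_2+4\varsigma_z)b=0$. Hence $b$ is a single hyperfine state. Such a state is not a null vector when $w\ne0$, so $\tilde V$ contains no zero mode.

Next, the form $\tilde f'^\dagger f-\tilde f^\dagger f'-4i\tilde f^\dagger\varsigma_zf$ is independent of $x$ and pairs the two six-dimensional solution spaces nondegenerately. It vanishes on $\tilde V\times V$, so by dimension $\tilde V$ is the annihilator of $V$. Suppose that $b$ is orthogonal to $f(0)$ for all $f\in V$. The solution with $\tilde f(0)=0$ and $\tilde f'(0)=b$ then lies in $\tilde V$, which forces $b=0$. Thus $f\mapsto f(0)$ maps $V$ onto $\mathbb C^3$, and its kernel has dimension $\nu$. The zero modes can be chosen invariant under $\mathcal C$, so they are Majorana modes.

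\section{Phase diagram}

At prescribed order parameters the phase is fixed by three quantities. With $\beta=2h\phi/\Delta$, they are $k_*^2=\mu-\beta$ and
\begin{align}
X_0={}&-\mu[(\epsilon-\mu)^2+\Delta^2]+4h\phi\Delta\nonumber\\
&-2(\epsilon-\mu)(h^2-\phi^2),\label{X0}\\
X_*={}&\beta[16(\mu-\beta)+\Delta^2-(\epsilon-\beta)^2]\nonumber\\
&-2(\epsilon-\beta)(h^2-\phi^2).\label{Xs}
\end{align}
The gap closes if and only if $X_0=0$, or $X_*=0$ with $k_*^2>0$. Everywhere else,
\begin{equation}
\nu=\begin{cases}\Theta(-X_0),&k_*^2\le0,\\
2\Theta(-X_*)-\Theta(-X_0),&k_*^2>0,\end{cases}
\label{nu}
\end{equation}
where $\Theta$ is the step function. In particular, $\nu\in\{-1,0,1,2\}$.

To derive this, we separate Eq.~(\ref{P}) into
\begin{align}
\re P={}&\xi_0[(\xi_0+\epsilon)^2-16k^2+\Delta^2]+4h\phi\Delta\nonumber\\
&-2(\xi_0+\epsilon)(h^2-\phi^2),\nonumber\\
\im P={}&-8\Delta k\,(k^2-k_*^2).
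\end{align}
The curve $P(k)$ meets the real axis only at $k=0$ and, if $k_*^2>0$, at $k=\pm k_*$. Its values there are $X_0$ and $X_*$. Since $P/|P|\to1$ at both ends, $\nu$ is the signed number of crossings of the negative real axis. A crossing counts $+1$ when $\im P$ decreases. This is the case at $\pm k_*$, and at $k=0$ if $k_*^2\le0$. For $k_*^2>0$ the crossing at $k=0$ has the opposite sign. Equation~(\ref{nu}) follows.

For $\epsilon=4$, the condition $X_0=0$ is the phase boundary of Ref.~\cite{CHG}. It is where the parity of $\nu$ changes. Across the second boundary, $X_*=0$, the winding number jumps by two. We discuss two cases.

Case I ($\phi=\Delta$, $\epsilon=4$). The second boundary is the part of the curve
\begin{equation}
\mu=1+\frac{5h}4+\frac{h^2}8+\Delta^2\Big(\frac1{16}-\frac1{4h}\Big)
\end{equation}
that lies in $\mu>2h$. At $\mu=1.5$ and $\Delta=1$ we have $X_*=8+14h-40h^2-4h^3$, which changes sign between $h=0.62$ and $0.63$. This accounts for the gap closing seen near $h=0.6$ in Fig.~5 of Ref.~\cite{CHG}, which leaves the Berry phase unchanged. It is a transition from $\nu=-1$ to $\nu=1$.

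Case II ($\phi=0$, $\epsilon>0$, $\mu>0$, $h>0$). Here $X_*=-2\epsilon h^2<0$, so there is no trivial phase. We find $\nu=2$ when
\begin{equation}
2h^2(\mu-\epsilon)>\mu[(\mu-\epsilon)^2+\Delta^2],
\end{equation}
and $\nu=1$ when the inequality is reversed. Both phases persist at small $\phi$. The two modes of the $\nu=2$ phase rely on the chiral symmetry, and a $\mathbb Z_2$ invariant does not detect them.

\section{Self-consistent situation}

We now let the gas choose its order parameters. A mean-field state is a generalized density matrix \cite{BLS,HS},
\begin{equation}
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-R\gamma^TR\end{pmatrix},\qquad 0\le\Gamma\le1,
\end{equation}
with $\gamma_{ij}(x,y)=\langle\psi_j^\dagger(y)\psi_i(x)\rangle$ and $\alpha_{ij}(x,y)=\langle\psi_{-j}(y)\psi_i(x)\rangle$. Fermi statistics gives $\alpha_{-j,-i}=-\alpha_{ij}^T$, so that $\mathcal C\Gamma\mathcal C=1-\Gamma$. We admit every such $\Gamma$ that is periodic, with any period, and has finite density and kinetic energy per length. Fulde-Ferrell states, Larkin-Ovchinnikov states and soliton lattices are all included.

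Below, $\Tr$ is the trace per unit length and $\|A\|_2^2=\Tr A^\dagger A$. For a periodic function $f=\sum_qf_qe^{iqx}$ we write $\|f\|^2=\sum_q|f_q|^2$, and we abbreviate $\int_k=\int dk/2\pi$. Keeping the pairing channel only, as in Refs.~\cite{CHG,Yan,Kurk}, the grand potential per length is
\begin{equation}
\Omega(\Gamma)=\Tr\xi\gamma-g\|F\|^2-g'\big(\|F_+\|^2+\|F_-\|^2\big),
\label{Omega}
\end{equation}
where $F=\alpha_{11}(x,x)$, $F_+=\alpha_{0,-1}(x,x)$ and $F_-=\alpha_{-1,0}(x,x)$.

\subsection{Ground state at small Zeeman field}

We assume
\begin{equation}
\mu>0,\quad g>0,\quad \epsilon\ne0,\quad \delta<\mu+g^2/16 .
\label{assume}
\end{equation}
The last two conditions are automatic for $\delta=0$. The last one ensures that the zero-field gap equation
\begin{equation}
\frac1g=\int_k\frac1{2E},\qquad E_\pm=\sqrt{\xi_{\pm1}^2+\Delta_0^2},\quad E\equiv E_+,
\label{gap0}
\end{equation}
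has a unique solution $\Delta_0>0$. Define
\begin{align}
\frac1{g_c}&=\sup_q\int_k\frac1{E(k)+|\xi_0(k+q)|},\label{gc}\\
I&=\int_k\frac{E+\xi_1\sgn\xi_0}{E(E+|\xi_0|)},\quad
J=\int_k\frac{\sgn\xi_0}{E(E+|\xi_0|)} .
\end{align}
Since $0<I\le2/g_c$, we have $2-g'I>0$ for all $g'<g_c$. With $k_F=\sqrt\mu$, we then set
\begin{align}
\lambda&=\frac{g'\Delta_0J}{2-g'I},\\
\kappa&=16k_F\,\frac{\epsilon\Delta_0(1-\lambda^2)+\lambda(\epsilon^2-16\mu-\Delta_0^2)}{E_+^2(k_F)E_-^2(k_F)} .
\label{kappa}
\end{align}
Our main result is the following, with $\ell=\ln(1/h)$.

\emph{Assume Eq.~(\ref{assume}), $g'<g_c$ and $\kappa\ne0$. There is $h_0>0$ such that, for $0<h<h_0$, the functional $\Omega$ has a minimizer among all periodic states of all periods, and this minimizer is unique up to a global phase. It is the ground state of a uniform BdG Hamiltonian (\ref{BdG}) with real order parameters $\Delta=\Delta_h$ and $\phi_\pm=\phi_h$, where}
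\begin{equation}
\Delta_h=\Delta_0+O(h^2\ell),\qquad \phi_h=\lambda h+O(h^2\ell).
\label{sol}
\end{equation}
\emph{Its quasiparticle gap and winding number are}
\begin{equation}
E_g=|\kappa|h^2+O(h^3\ell),\qquad \nu=\sgn\kappa .
\label{main}
\end{equation}

By Sec.~II\,B, this Hamiltonian has exactly one Majorana mode at a hard wall.

The condition $\kappa\ne0$ excludes at most two values of $g'$, and never $g'=0$. Indeed, $\kappa$ is quadratic in $\lambda$, and $\lambda$ is either zero or strictly monotonic in $g'$.

Comparison of Eqs.~(\ref{gap0}) and (\ref{gc}) gives $g_c>g/2$. The condition $g'<g_c$ thus holds for every $g'\le g/2$, including repulsive $g'$. At weak coupling the range is wider. For $\delta=0$, write $1/(E+|\xi_0|)=\int_0^\infty e^{-tE}e^{-t|\xi_0|}dt$. At $q=2$ the two factors have nested level sets, so their overlap is maximal. Hence
\begin{equation}
\frac1{g_c}-\frac1g=\int_k\frac{\Delta_0^2}{2E(E+|\xi_1|)^2}.
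\end{equation}
This stays bounded as $\Delta_0\to0$, so $g_c/g\to1$ as $g\to0$.

The proof has four steps. We first construct a uniform solution of the gap equations. Secondly, we rotate it into a reference state in which the middle component is decoupled. Thirdly, we bound the energy of the reference system from below in an arbitrary state. Finally, we transfer this bound to the actual gas. Throughout, $h$ is small, and $c,C>0$ denote constants that depend only on $\mu,\delta,g,g'$. They do not depend on the state or its period.

\subsection{The uniform solution}

Take uniform real fields with $|\Delta-\Delta_0|\le h$ and $|\phi-\lambda h|\le h$, and let $\Gamma=(1-\sgn H)/2$. Since $H(k)$ is real and anticommutes with $\tau_y$, the matrix $\alpha(k)$ is real and symmetric. Therefore $F$ and $F_+=F_-$ are real. They are continuous in $(\Delta,\phi)$ by dominated convergence, because $P$ has finitely many zeros and $\alpha(k)=O(k^{-2})$.

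We expand the principal-value integral $\sgn H=\pi^{-1}\int(H-i\omega)^{-1}d\omega$ in $w=O(h)$. This perturbation only connects the middle state to the outer ones. The series thus alternates between resolvents bounded by $r_m=(\omega^2+\xi_0^2)^{-1/2}$ and $r_o=(\omega^2+\Delta^2)^{-1/2}$, and it converges for $|\xi_0|\ge Ch^2$. The terms beyond first order add up to at most $Ch^2r_mr_o(r_m+r_o)$. Their $\omega$ integral is at most $Ch^2/|\xi_0|$, and the $k$ integral of this bound is $O(h^2\ell)$. The remaining momenta have measure $O(h^2)$, and there $\sgn H$ and its zeroth- and first-order terms are bounded. First-order perturbation theory therefore gives $F$ and $F_\pm$ up to $O(h^2\ell)$.

To evaluate these terms we use the Hellmann-Feynman relations $F=-\frac14\int_k\partial_\Delta\tr|Q|$ and $F_\pm=-\frac18\int_k\partial_\phi\tr|Q|$. To second order in $w$, the two outer states contribute to $\tr|Q|$ independently. Any $2\times2$ matrix satisfies $(\tr|A|)^2=\tr A^\dagger A+2|\det A|$. The block of states $1$ and $0$ thus contributes the second-order term
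\begin{equation}
\frac{|w|^2-\sgn\xi_0\,\re(w^2z_+^*)/|z_+|}{|z_+|+|\xi_0|},
\end{equation}
where $\re(w^2z_+^*)=(h^2-\phi^2)\xi_1-2h\phi\Delta$. The other block gives the same expression at $-k$. We obtain
\begin{align}
\Delta+gF&=\Delta\Big(1-g\int_k\frac1{2|z_+|}\Big)+O(h^2\ell),\nonumber\\
\phi+g'F_\pm&=\Big(1-\frac{g'I}2\Big)(\phi-\lambda h)+O(h^2\ell).
\end{align}
The leading term in the first line has a simple zero at $\Delta_0$. Consider a square of side $Ch^2\ell$ centered at $(\Delta_0,\lambda h)$, with $C$ large. Each line takes opposite signs on the corresponding pair of opposite sides. By the Poincar\'e-Miranda theorem \cite{Miranda}, two continuous functions with this property have a common zero in the square. This zero solves the gap equations and satisfies Eq.~(\ref{sol}). From now on $H$, $Q$ and $\Gamma_h$ refer to this solution.

\subsection{Decoupling the middle component}

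Near $k_F$, Eq.~(\ref{P}) reads $P/(z_+z_-)=k^2-\mu-\Sigma(k)$, where $\Sigma=w^2/z_++w^{*2}/z_-$ is analytic and $O(h^2)$. There is hence a simple complex root $k_h=k_F+O(h^2)$, and in a fixed neighborhood of $k_F$,
\begin{equation}
P/(z_+z_-)=(k^2-k_h^2)[1+O(h^2)].
\label{root}
\end{equation}
We write $k_h^2=\tilde\mu-i\sigma$. Evaluating $\im\Sigma(k_F)$ with Eq.~(\ref{sol}) gives
\begin{equation}
\tilde\mu=\mu+O(h^2),\qquad \sigma=-\kappa h^2+O(h^3\ell).
\end{equation}

Fix a real, smooth, odd, compactly supported function $s(k)$ that equals $1$ near $k_F$. The reference Hamiltonian is $H_d=\xi_d\tau_z+M_d\tau_x$, with
\begin{align}
\xi_d&=\mathrm{diag}(\xi_1,\,k^2-\tilde\mu,\,\xi_{-1}),\nonumber\\
M_d&=\mathrm{diag}(\Delta_0,\,\sigma s(k),\,-\Delta_0).
\end{align}
Its ground state is $\Gamma_d$. We put $Q_d=\xi_d+iM_d$ and $K=|Q_d|=\mathrm{diag}(E_+,\Lambda,E_-)$. Because $\kappa\ne0$,
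\begin{equation}
\int_k\tr K^{-1}\le C\ell .
\label{log}
\end{equation}

We claim that there is a unitary $U(p)$, commuting with $\mathcal C$, such that
\begin{gather}
\|U(k)-1\|\le\frac{Ch}{1+k^2},\qquad U^\dagger\Gamma_hU=\Gamma_d,\label{U1}\\
(1-Ch)|H_d|\le U^\dagger|H|U\le(1+Ch)|H_d| .\label{U2}
\end{gather}
No continuity in $k$ is needed, so we construct $U$ for $k>0$ and extend it by $\mathcal C$. It suffices to find unitaries $U_L$ and $U_R$, obeying the bound in Eq.~(\ref{U1}), for which $U_L^\dagger QU_R$ has the same unitary polar factor as $Q_d$ and a modulus between $(1\mp Ch)K$. They form the two blocks of $U$ in the eigenbasis of $\tau_y$.

Outside a small fixed neighborhood of $k_F$, all singular values of $Q_d$ are of order $1+k^2$, and $Q-Q_d=O(h)$. The two moduli then differ by $O(h)$, and the two polar factors by $O(h/(1+k^2))$. We take $U_R=1$ and let $U_L$ be the quotient of the polar factors.

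Inside the neighborhood, the smallest singular value of $Q$ is separated from the other two. Its left and right singular subspaces are within $O(h)$ of the middle state. Unitaries $1+O(h)$ therefore bring $Q$ to the form $Q_o\oplus z$, with $Q_o=\mathrm{diag}(z_+,z_-)+O(h)$. Taking determinants and using Eq.~(\ref{root}), we get
\begin{equation}
z=(k^2-\tilde\mu+i\sigma)[1+O(h)].
\end{equation}
Both blocks now agree with those of $Q_d$ to \emph{relative} order $h$. Absorbing the quotient of the polar factors into $U_L$ proves the claim.

Since $\min\Lambda=|\sigma|$, Eq.~(\ref{U2}) gives the gap in Eq.~(\ref{main}). Moreover, as $h\to0$ we have $X_0<0$ and $k_*^2>0$, and $X_*/h^2$ tends to $-2/\Delta_0$ times the numerator of the fraction in Eq.~(\ref{kappa}). Equation~(\ref{nu}) then gives $\nu=\sgn\kappa$. It remains to prove that $\Gamma_h$ is the minimizer.

\subsection{Lower bound for the reference system}

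Let $\Gamma$ be any state, and let $\Delta(x)$ and $\phi_\pm(x)$ be square-integrable fields with the same period. Let $\theta(x)$ be smooth and real, with $e^{i\theta}$ of that period. We define
\begin{align}
\mathcal E={}&\Tr\xi_d\gamma+\re\Tr\big(M[\Delta,\phi_\pm]+M_\theta\big)^\dagger\alpha\nonumber\\
&+\|\Delta\|^2/g+\|\phi\|^2/g'-\mathcal E_d .
\label{calE}
\end{align}
Here $M_\theta=\sigma e^{i\theta}s(p)e^{i\theta}$ acts on the middle state, and $\|\phi\|^2=\|\phi_+\|^2+\|\phi_-\|^2$. For $g'\le0$ we take $\phi_\pm=0$ in this subsection and omit the term $\|\phi\|^2/g'$. The constant $\mathcal E_d$ makes $\mathcal E$ vanish at $\Gamma=\Gamma_d$, $\Delta=\Delta_0$, $\phi_\pm=\theta=0$. We shall show that
\begin{gather}
\mathcal E\ge c\big(\mathcal D[\Delta]+\|\phi\|^2\big)-Ch^4\ell\,\|\theta'\|^2,\label{coercive}\\
\mathcal D[\Delta]=\big\||\Delta|-\Delta_0\big\|^2+\sum_q\frac{q^2|\Delta_q|^2}{1+q^2}.\nonumber
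\end{gather}
The starting point is to write the energy as a sum of positive terms weighted by the quasiparticle energy, an idea used in Refs.~\cite{FHSS,DGHL}.

The constraint $\Gamma^2\le\Gamma$ gives $G=\gamma-\gamma^2-\alpha\alpha^\dagger\ge0$. Put $\zeta=\gamma-\gamma_d$. Since $\xi_d=K(1-2\gamma_d)$,
\begin{equation}
\Tr\xi_d\gamma=\Tr K\big(\zeta^2+G+\alpha\alpha^\dagger-\gamma_d^2\big),
\end{equation}
and by Eq.~(\ref{gap0}), $\mathcal E_d=-\Tr K\gamma_d^2-\frac14\sigma^2\int_ks^2/\Lambda$. We expand $\alpha_{ij}=\sum_qe^{iqx}\alpha_{ij,q}(p)$. For $j\ne-i$, the entries $\alpha_{ij}$ and $\alpha_{-j,-i}$ together contribute
\begin{equation}
\sum_q\int_k[K_i(k+q)+K_j(k)]\,|\alpha_{ij,q}(k)|^2
\label{weight}
\end{equation}
to $\Tr K\alpha\alpha^\dagger$. We now complete the square in each pairing channel.

\emph{Outer channel.} Write $a=\alpha_{11}$ and $E'=E(k+q)$. The minimum over $a$ is attained at the operator $a_\Delta$ with components $-\Delta_q/(E+E')$. Including $\|\Delta\|^2/g$, this channel contributes at least $\Delta_0\|a-a_\Delta\|_2^2+\sum_qm(q)|\Delta_q|^2$, where
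\begin{equation}
m(q)=\frac1g-\int_k\frac1{E+E'}=\int_k\frac{(E-E')^2}{4EE'(E+E')} .
\label{m}
\end{equation}
This function is continuous and positive for $q\ne0$. It is quadratic at small $q$ and tends to $1/g$ at large $q$. Thus $m(q)\ge cq^2/(1+q^2)$.

\emph{Mixed channels.} We have $\Lambda\ge|\xi_0|-Ch^2$. The inverse of the weight in Eq.~(\ref{weight}) therefore integrates to at most $1/g_c+Ch^2$. Since $g'<g_c$ strictly, we can set aside a fixed small fraction of the weight before completing the square. Including $\|\phi\|^2/g'$, these channels contribute at least $c(\|\alpha_{10}\|_2^2+\|\alpha_{-1,0}\|_2^2+\|\phi\|^2)$.

\emph{Middle channel.} With $u=e^{i\theta}$, the minimum over $\alpha_{00}$ is at least
\begin{equation}
-\frac14\Tr\Lambda^{-1}M_\theta M_\theta^\dagger=-\frac{\sigma^2}4\sum_q|u_q|^2\int_k\frac{s^2(k-q)}{\Lambda(k)} .
\end{equation}
The integral is even in $q$, and its second derivative is bounded by $C\ell$. Also $\sum_q|u_q|^2=1$ and $\sum_qq^2|u_q|^2=\|\theta'\|^2$. This channel thus lies at most $Ch^4\ell\|\theta'\|^2$ below its contribution to $\mathcal E_d$.

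Adding the channels, we obtain $\mathcal E\ge S-Ch^4\ell\|\theta'\|^2$, where
\begin{align}
S={}&\Tr K(\zeta^2+G)+\Delta_0\|a-a_\Delta\|_2^2\nonumber\\
&+\sum_qm(q)|\Delta_q|^2+c\|\phi\|^2\nonumber\\
&+c\big(\|\alpha_{10}\|_2^2+\|\alpha_{-1,0}\|_2^2+\|\alpha_{1,-1}\|_2^2\big).
\label{S}
\end{align}
Every term is nonnegative. To finish, we show that $S$ also controls $A=\||\Delta|-\Delta_0\|$.

The $11$ entry of the definition of $G$ is
\begin{align}
aa^\dagger-\frac{\Delta_0^2}{4E^2}={}&\frac12\Big\{\frac{\xi_1}E,\zeta_{11}\Big\}-(\zeta^2)_{11}-G_{11}\nonumber\\
&-\alpha_{10}\alpha_{10}^\dagger-\alpha_{1,-1}\alpha_{1,-1}^\dagger .
\end{align}
We multiply it by $f(x)=(|\Delta|-\Delta_0)/(|\Delta|+\Delta_0)$ and take the trace. Note that $|f|\le1$, $\|f\|\le A/\Delta_0$ and $\|f\Delta\|\le A$. For scalar functions we have the identity
\begin{equation}
\|f(x)\chi(p)\|_2^2=\|f\|^2\int_k|\chi|^2 .
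\label{HS}
\end{equation}
Since $\int_kE^{-1}<\infty$, the Cauchy-Schwarz inequality bounds the anticommutator term by $CA\sqrt S$. The other four terms on the right are bounded by $CS$.

On the left we replace $a$ by $\tilde a=-\Delta(x)[2E(p)]^{-1}$. Comparing integrands with Eq.~(\ref{m}) gives $\|a_\Delta-\tilde a\|_2^2\le\Delta_0^{-1}\sum_qm(q)|\Delta_q|^2$, so $\|a-\tilde a\|_2^2\le CS$. As $\|f\tilde a\|_2\le CA$, the replacement costs at most $CA\sqrt S+CS$. After it, the left side equals $A^2\int_k(2E)^{-2}$. Therefore $A^2\le CA\sqrt S+CS$, which gives $A^2\le CS$ and proves Eq.~(\ref{coercive}).

\subsection{Comparison with an arbitrary state}

Let $\Gamma$ be any state, with pair amplitudes $F$ and $F_\pm$. Put $r=\Delta_h/\Delta_0$ and $\Delta(x)=-gF(x)/r$. The phase of $\Delta$ may wander far at little cost in energy, so we first remove it by a gauge transformation.

There is a smooth $\theta$, with $e^{2i\theta}$ periodic and $|\theta'|\le C$, such that $\eta=e^{-2i\theta}\Delta-\Delta_0$ satisfies
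\begin{equation}
\|\theta'\|^2+\|\theta''\|^2+\|\eta\|^2\le C\mathcal D[\Delta].
\label{phase}
\end{equation}
To construct it, divide a multiple of the period into equal cells of length between $1$ and $2$. Write the mean of $\Delta$ on cell $n$ as $d_n=|d_n|e^{2i\theta_n}$, with periodic increments $|\theta_{n+1}-\theta_n|\le\pi/2$. Interpolate between the $\theta_n$ with a fixed smooth step. The second term of $\mathcal D$ equals $\frac14\int e^{-|y|}\|\Delta(\cdot+y)-\Delta\|^2dy$. It therefore controls the averages over $n$ of $\int_{\rm cell}|\Delta-d_n|^2$ and $|d_{n+1}-d_n|^2$. By the triangle inequality, $\mathcal D$ then controls the average of $(|d_n|-\Delta_0)^2$, and hence those of $\int_{\rm cell}|\Delta-\Delta_0e^{2i\theta_n}|^2$ and $|\theta_{n+1}-\theta_n|^2$. This gives Eq.~(\ref{phase}). Doubling the period makes $e^{i\theta}$ periodic.

For $g'>0$ we set $\phi_\pm=-g'F_\pm$, and for $g'\le0$ we set $\phi_\pm=e^{2i\theta}\phi_h$. Completing squares in Eq.~(\ref{Omega}) gives, in both cases,
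\begin{align}
\Omega(\Gamma)\ge{}&\Tr\xi\gamma+\re\Tr M[r\Delta,\phi_\pm]^\dagger\alpha\nonumber\\
&+\|r\Delta\|^2/g+\|\phi\|^2/g' ,
\label{lin}
\end{align}
with equality at $\Gamma_h$. The last term is absent if $g'=0$. Let $\eta_\pm=e^{-2i\theta}\phi_\pm-\phi_h$, which vanishes for $g'\le0$. We collect the deviations into $v=(\theta,\eta,\eta_\pm)$. We write $\|v\|^2$ for the left side of Eq.~(\ref{phase}) plus $\sum_\pm\|\eta_\pm\|^2$.

Now define
\begin{equation}
\Gamma^\theta=e^{-i\theta\tau_z}\Gamma e^{i\theta\tau_z},\quad
\Gamma'=U^\dagger\Gamma^\theta U,\quad Z=\Gamma'-\Gamma_d .
\end{equation}
By Eq.~(\ref{U1}), $\Gamma'$ is again an admissible state, and $\Gamma^\theta-\Gamma_h=UZU^\dagger$. The gauge transformation replaces $\xi$ by $\xi+T$, with $T=2\theta'p-i\theta''+4\theta'\varsigma_z+\theta'^2$. We introduce
\begin{align}
W_v&=\begin{pmatrix}T&\frac12M[\eta,\eta_\pm]\\ \frac12M[\eta,\eta_\pm]^\dagger&0\end{pmatrix},\nonumber\\
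B_v&=\|\theta'\|^2\Tr\gamma_d+\|\eta\|^2/g+\sum_\pm\|\eta_\pm\|^2/g' .
\end{align}
We expand Eq.~(\ref{lin}) about $\Gamma_h$. The terms linear in $\eta$ and $\eta_\pm$ cancel by the gap equations. The term linear in $\theta'$ is proportional to the current of $\Gamma_h$, which vanishes because $\gamma_h(-k)=R\gamma_h(k)R$. We are left with
\begin{equation}
\Omega(\Gamma)-\Omega(\Gamma_h)\ge\Tr\big(\tfrac12H+\hat W_v\big)UZU^\dagger+\hat B_v .
\label{expand}
\end{equation}
The hats indicate the replacements $\eta\to r\eta$ and $\gamma_d\to\gamma_h$.

The same expansion applies to the reference system. Evaluate Eq.~(\ref{calE}) on the state $e^{i\theta\tau_z}\Gamma'e^{-i\theta\tau_z}$, with the fields $e^{2i\theta}(\Delta_0+\eta)$ and $e^{2i\theta}\eta_\pm$. The result is exactly
\begin{equation}
\mathcal E_v=N+\Tr W_vZ+B_v,\qquad N=\tfrac12\Tr H_dZ .
\end{equation}
This identity holds for any $v$, and in particular for $2v$ with the same $\Gamma'$. Equations~(\ref{coercive}) and (\ref{phase}) give
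\begin{equation}
\mathcal E_v\ge c\|v\|^2,\qquad \mathcal E_{2v}\ge-C\|v\|^2 .
\label{two}
\end{equation}

We next compare Eq.~(\ref{expand}) with $\mathcal E_v$. Since $\Gamma_d$ is the negative spectral projection of $H_d$,
\begin{equation}
N=\tfrac12\Tr|H_d|\big(Z^2+\Gamma'-\Gamma'^2\big)\ge\tfrac12\big\||H_d|^{1/2}Z\big\|_2^2 .
\label{N}
\end{equation}
The same formula with $U^\dagger|H|U$ in place of $|H_d|$ gives $\frac12\Tr HUZU^\dagger$. By Eq.~(\ref{U2}), this is at least $(1-Ch)N$.

For the remaining terms we use
\begin{equation}
UZU^\dagger-Z=(U-1)ZU^\dagger+Z(U^\dagger-1).
\end{equation}
The operator $W_v$ is of first order in $p$. Whether $p$ is placed on the right or on the left, its coefficients have norm at most $C\|v\|$. We place $p$ next to $U-1$ or $U^\dagger-1$. Equations~(\ref{log}), (\ref{U1}) and (\ref{HS}) then give
\begin{align}
\big\|W_v(U-1)|H_d|^{-1/2}\big\|_2&\le Ch\sqrt\ell\,\|v\|,\nonumber\\
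\big\|(U^\dagger-1)W_v|H_d|^{-1/2}\big\|_2&\le Ch\sqrt\ell\,\|v\| .
\end{align}
By the Cauchy-Schwarz inequality and Eq.~(\ref{N}), replacing $UZU^\dagger$ by $Z$ in the term with $\hat W_v$ costs at most $Ch\sqrt{\ell N}\|v\|$. Both $r-1$ and $\Tr(\gamma_h-\gamma_d)$ are $O(h)$. Removing the hats therefore costs at most the same amount plus $Ch\|v\|^2$. Altogether,
\begin{equation}
\Omega(\Gamma)-\Omega(\Gamma_h)\ge\mathcal E_v-Ch\big(N+\ell\|v\|^2\big).
\label{almost}
\end{equation}

It remains to bound $N$. Only the $\theta'^2$ term of $W_v$ is nonlinear in $v$, and $B_v$ is quadratic. Hence
\begin{equation}
N=2\mathcal E_v-\mathcal E_{2v}+2\Tr\theta'^2(\gamma'-\gamma_d)+2B_v .
\end{equation}
The trace is at most $C\sqrt{\ell N}\|v\|$, by $|\theta'|\le C$ and Eqs.~(\ref{log}), (\ref{HS}) and (\ref{N}). With Eq.~(\ref{two}) we get $N\le4\mathcal E_v+C\ell\|v\|^2\le C\ell\,\mathcal E_v$. Equation~(\ref{almost}) becomes
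\begin{equation}
\Omega(\Gamma)-\Omega(\Gamma_h)\ge(1-Ch\ell)\,\mathcal E_v .
\end{equation}
Since $h\ell\to0$, the right side is nonnegative for all $h$ below some $h_0$ that is independent of $\Gamma$. If $\Omega(\Gamma)=\Omega(\Gamma_h)$, then $\mathcal E_v=0$, so $\|v\|=0$ and $N=0$. In that case $\theta$ is constant and $\Gamma^\theta=\Gamma_h$. This completes the proof.

The point $h=0$ itself is settled by Sec.~IV\,D, with $\sigma=0$ and $\tilde\mu=\mu$. There the error term is absent, and every minimizer has $S=0$. By Eq.~(\ref{S}), $F_\pm=0$ and the middle component is a gapless Fermi sea. For $g'<g_c$, the zero-field topological phase of Ref.~\cite{CHG} therefore needs an external source of pairing, such as the proximity effect suggested there.

\section{Conclusion}

We have determined the mean-field ground state of the 1D three-component SO-coupled Fermi gas at small Zeeman field, allowing arbitrary periodic modulations. For $g'<g_c$, apart from at most two values of $g'$, it is a uniform topological superfluid with gap $|\kappa|h^2$ to leading order. No pair reservoir and no tuning of $\mu$ to a band crossing are required. For prescribed order parameters we have found all phase boundaries and winding numbers, at any field, together with the exact number of Majorana modes in each topological phase.

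The absence of a threshold comes with a small gap, so the temperature will set the useful field in practice. Our proof gives no numerical value for $h_0$, and for $\delta=0$ it does not reach the SU(3)-symmetric point $g'=g$. The edge modes were counted with the bulk order parameters continued up to the wall. Like Refs.~\cite{CHG,Yan,Kurk}, we have left out Hartree-Fock terms and quantum fluctuations; the fate of Majorana modes under 1D phase fluctuations is discussed in Refs.~\cite{Fidkowski,Ruhman}.

\end{document}
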